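\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cY}{\mathcal Y}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{The Klimo\v sov\'a--Piguet--Rozho\v n conjecture\\ for trees of polynomially bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klimo\v sov\'a, Piguet and Rozho\v n conjectured that an $n$-vertex graph contains all trees with $k$ edges if its minimum degree is at least $\frac k2$ and at least $\frac n{2\sqrt k}$ of its vertices have degree at least $k$. We prove this for all trees of maximum degree at most $k^c$, where $c>0$ is an absolute constant. The degree bounds are exact, and the host graph may have any order.

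In fact, for trees of maximum degree $\Delta$ we need only $\Delta^{O(1)}\frac nk\log k$ vertices of degree at least $k$. For each fixed $\Delta\ge4$ this is optimal up to a constant factor. The proof uses a structure theorem: a graph of minimum degree at least $\frac k2$ that misses such a tree falls apart, up to a small error, into sets of size $O(k)$.
\end{abstract}

\section{Introduction}

A greedy argument finds every tree with $k$ edges in every graph of minimum degree at least~$k$. Much work has gone into replacing this hypothesis by weaker ones, in which only some of the vertices have degree $k$. We begin with a short account of these.

\paragraph{Average and median degree.}
Erd\H os and S\'os conjectured that average degree greater than $k-1$ suffices. In 2026, Reed and Stein~\cite{RS} proved this for large dense graphs, and a proof of the full statement was found by GPT-6 Astra (see~\cite{Wood}). The Loebl--Koml\'os--S\'os conjecture asks instead that half of the vertices have degree at least $k$. An approximate version was proved in~\cite{LKS}.

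\paragraph{One vertex of large degree.}
Havet, Reed, Stein and Wood~\cite{HRSW} conjectured that minimum degree $\lfloor\frac{2k}3\rfloor$ and a single vertex of degree $k$ are enough. Besomi, Pavez-Sign\'e and Stein~\cite{BPS1,BPS2} studied minimum degrees between $\frac k2$ and $\frac{2k}3$, where a larger maximum degree is needed. They obtained approximate results for dense host graphs and trees of maximum degree at most $k^{1/67}$. For large trees of bounded degree, Pokrovskiy, Versteegen and Williams~\cite{PVW} proved exact results when the minimum degree is bounded away from $\frac k2$. At minimum degree exactly $\frac k2$, Hyde and Reed~\cite{HR} showed that all trees appear once the maximum degree exceeds a large function of $k$.

\paragraph{Few vertices of degree $k$.}
The following conjecture keeps both thresholds, $\frac k2$ and $k$, at their lowest possible values. It asks for a vanishing proportion of vertices of degree $k$.

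\begin{conjecture}[Klimo\v sov\'a, Piguet and Rozho\v n, see~\cite{Roz}]\label{conj}
Every $n$-vertex graph $G$ with $\delta(G)\ge\frac k2$ and with at least $\frac n{2\sqrt k}$ vertices of degree at least $k$ contains every tree with $k$ edges.
\end{conjecture}

Rozho\v n~\cite{Roz} proved an approximate version for dense host graphs and trees of maximum degree $o(k)$. Davoodi, Piguet, \v Rada and Sanhueza-Matamala~\cite{DPRS} removed the restriction on the tree for dense hosts, and the restriction on the host for trees of bounded degree. All these results require minimum degree $(1+\eta)\frac k2$ and $\eta n$ vertices of degree $(1+\eta)k$, for a fixed $\eta>0$.

\paragraph{New results.}
We determine how many vertices of degree $k$ are needed for trees of bounded degree, under the exact degree conditions and in host graphs of any order. Logarithms are to base $2$.

\begin{theorem}\label{main}
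There is a constant $C$ such that the following holds for all $k,\Delta\ge2$. Every $n$-vertex graph $G$ with $\delta(G)\ge\frac k2$ and with at least $\Delta^C\frac nk\log k$ vertices of degree at least $k$ contains every $k$-edge tree of maximum degree at most $\Delta$.
\end{theorem}

If $c$ is small and $2\le\Delta\le k^c$, then $\Delta^C\log k\le\sqrt k/2$. So we obtain the following.

\begin{corollary}\label{cor}
There is $c>0$ such that Conjecture~\ref{conj} holds for all trees of maximum degree at most $k^c$.
\end{corollary}

This covers almost all labelled trees. We do not prove the conjecture for trees of larger maximum degree. For every fixed $\Delta\ge4$, the bound in Theorem~\ref{main} has the right order of magnitude.

\begin{proposition}\label{sharp}
For infinitely many $k$ there are a $k$-edge tree $T$ with $\Delta(T)=4$ and a graph $G$ with $\delta(G)\ge\frac k2$, such that at least $\frac{|G|}{20k}\log k$ vertices of $G$ have degree at least $k$, but $T$ does not embed in $G$.
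\end{proposition}

The vertices of degree $k$ are too few to be visible to tools with an error term of $\eps n$ vertices or $\eps kn$ edges, such as Pokrovskiy's hyperstability theorem~\cite{Pok}, which is used in~\cite{DPRS,PVW}. We prove a structure theorem of a similar kind. It assumes a minimum degree condition, but has a much smaller error.

\begin{theorem}\label{structure}
There are constants $M$ and $C_0$ such that the following holds for all $k,\Delta\ge2$ and $s=\Delta^{C_0}\log k$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\frac k2$, and let $T$ be a $k$-edge tree with $\Delta(T)\le\Delta$. Then either
\begin{enumerate}[(a)]
\item $T$ embeds in $G$; or
\item there are at most $Mn/k$ disjoint sets $Z_i\subseteq V(G)$, each of size at most $Mk$, which cover all but at most $sn/k$ vertices and satisfy $\sum_ie(Z_i,V(G)\setminus Z_i)\le sn$.
\end{enumerate}
\end{theorem}

We prove Proposition~\ref{sharp} in Section~\ref{sec:sharp} and collect embedding tools in Sections~\ref{sec:tools} and~\ref{sec:room}. Theorem~\ref{structure} is proved in Section~\ref{sec:structure}. Section~\ref{sec:span} deals with the case that the tree has to fill a part of the host graph almost completely, and Section~\ref{sec:main} contains the proof of Theorem~\ref{main}. We end with open problems in Section~\ref{sec:end}.

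\section{Sharpness of Theorem~\ref{main}}\label{sec:sharp}

Neither degree bound can be lowered by one, since $K_k$ and $K_{\lceil k/2\rceil-1,k}$ contain no path with $k$ edges. For the number of vertices of large degree, we combine a host graph like the one in~\cite{Roz} with the complete ternary tree. This tree is well known to be hard to bisect, and it is also behind the logarithmic term in~\cite{CLNS}.

\begin{example}\label{ex}
Let $H$ be large and even, and let $T$ be the complete ternary tree of height~$H$. It has $k=(3^{H+1}-3)/2$ edges, and $k$ is even. Let $G$ consist of two disjoint cliques of order $\frac k2$ and $s=\lfloor H/10\rfloor$ further vertices joined to all vertices of both cliques.
\end{example}

\begin{proof}[Proof of Proposition~\ref{sharp}]
The graph from Example~\ref{ex} satisfies the degree conditions. Suppose it contains $T$, and let $U\subseteq V(T)$ be the set embedded in the first clique. Then $\frac k2-s\le|U|\le\frac k2$, and at most $4s$ edges of $T$ leave $U$.

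Let $\chi$ be the indicator function of $U$, let $T_v$ be the subtree below $v$, and let $v^-$ be the parent of $v$. Put $\chi(v^-)=0$ for the root. Then $|U|=\sum_v(\chi(v)-\chi(v^-))|T_v|$. This sum has at most $4s+1$ nonzero terms, each of the form $\pm(3^j-1)/2$. So some signed sum $x$ of at most $4s+1$ powers of $3$ satisfies $|x-3^{H+1}/2|\le H$.

Write $\|\cdot\|$ for the distance to the nearest integer. For $j\le H$ we have $\|x/3^j\|\ge\frac12-H3^{-j}$, while $\sum_j\|3^{i-j}\|\le\frac12$ for each $i$. Hence
\[\frac H4-1\le\sum_{H/2\le j\le H}\|x/3^j\|\le\frac{4s+1}2,\]
which is false for large $H$.
\end{proof}

\section{Routes, regularity and exchanges}\label{sec:tools}

\subsection{Conventions}

From now on, $T$ is a $k$-edge tree with $\Delta(T)\le\Delta$, where $\Delta\ge2$ and $\Delta^C\log k\le k$. Its bipartition classes are $Q$ and $P$.

The parameters in our lemmas are absolute constants, and $a\ll b$ means that $a$ is small enough in terms of $b$. We choose a constant $N$ that is large in terms of all other constants except $C$, and then we choose $C\gg N$. Set
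\[D:=\lceil\Delta^N\log k\rceil.\]
Since $k\ge2^C$ and $\Delta\le k^{1/C}$, the number $k$ is large and $(ND)^{O(1)}\le k^{1/100}$. Implicit constants never depend on $N$ or $C$. A number is \emph{tiny} if it is at most $\Delta^{O(1)}\log k$. In particular, tiny numbers are less than $D/10$. We ignore rounding where it does not matter.

For vertex sets $A,B$ of a graph $G$, which may intersect, $e(A,B)$ counts the pairs $(a,b)\in A\times B$ with $ab\in E(G)$. These pairs form a bipartite graph $G(A,B)$ on disjoint copies of $A$ and $B$. We often use that a graph $H$ has a subgraph of minimum degree at least $e(H)/|H|$.

Whenever $T$, or a subtree of $T$, has been rooted, we order its vertices by a depth-first search that visits the largest subtree below each vertex last. Then
\begin{equation}\label{order}
\text{at most $2\Delta\log k$ edges leave any initial segment.}
\end{equation}
Indeed, let $v$ be the last vertex of the segment. Such an edge starts at $v$, or at an ancestor $u$ of $v$ such that $v$ is not in the last subtree below $u$. The size of the subtree at least halves below each such $u$, so there are at most $\log(k+1)$ of them.

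A \emph{partial embedding} is an embedding of a subtree containing the root. An embedded vertex is \emph{active} if it has an unembedded child. The embedding is \emph{tidy} if its domain consists of an initial segment and a tiny number of further vertices. By~\eqref{order}, a tidy embedding has a tiny number of active vertices. To \emph{embed the next $m$ vertices} means to lengthen the initial segment by $m$, or to the end, skipping vertices that are already embedded. All our procedures stop as soon as the tree is completely embedded.

\subsection{Solid graphs and routes}

The following is a variant of the cut-density of Conlon, Fox and Sudakov~\cite{CFS}.

\begin{definition}
A nonempty graph $H$ is \emph{$\gamma$-solid} if $|H|\le k/\gamma$, $\delta(H)\ge\gamma k$, and $e(S,V(H)\setminus S)\ge\gamma|S||V(H)\setminus S|$ for all $S\subseteq V(H)$.
\end{definition}

For example, a bipartite graph is $10^{-4}$-solid if both classes have size between $k/3$ and $2k$ and each vertex sees two thirds of the other class. We say \emph{solid} if the value of the constant $\gamma$ is unimportant.

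\begin{lemma}\label{solid}
Let $\gamma',1/r\ll\gamma,\rho,1/M$.
\begin{enumerate}[(a)]
\item Every graph on at most $Mk$ vertices has disjoint $\gamma'$-solid induced subgraphs which together contain all but at most $\rho k^2$ of its edges.
\item If we add at most $Mk$ vertices to a $\gamma$-solid graph, one by one, each with at least $\rho k$ neighbours among the earlier vertices, then the result is $\gamma'$-solid.
\item Every $\gamma$-solid graph has a spanning bipartite $\frac\gamma2$-solid subgraph.
\item If $H$ is $\gamma$-solid and $L_0\subseteq V(H)$ has size at least $\rho k$, then there are \emph{levels} $L_0\subseteq\dots\subseteq L_r=V(H)$ such that each vertex of $L_{i+1}\setminus L_i$ has at least $k/r$ neighbours in $L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Repeatedly split a part along a cut of density less than $\rho/M^2$. Then discard the parts with fewer than $\rho k/M$ vertices. Each of the two steps loses at most $\rho k^2/2$ edges.

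(b) Add the vertices in boundedly many batches of size at most $\rho k/2$. It suffices to consider one batch, added to a $\gamma$-solid graph $H$. Each new vertex has $\rho k/2$ neighbours in $H$. Let $S$ be the side of a cut that contains at most half of $H$. The set $S\cap V(H)$ sends at least $\gamma^2k|S\cap V(H)|/2$ edges across. If it has fewer than $\rho k/4$ vertices, then each new vertex in $S$ sends $\rho k/4$ edges across. In both cases the cut has $\Omega(k|S|)$ edges.

(c) A spanning bipartite subgraph with the most edges contains at least half of every cut.

(d) At least a $\frac\gamma2$-fraction of the vertices outside $L_i$ have $\gamma|L_i|/2$ neighbours in $L_i$. Add them to form $L_{i+1}$. After boundedly many steps at most $\gamma k/2$ vertices remain, and we add them all.
\end{proof}

A \emph{route} from a vertex $v$ to a set $Y$ is a sequence of sets $\{v\}=X_0,X_1,\dots,X_j\subseteq Y$ of bounded length $j\ge1$, such that each vertex of $X_i$ has at least $D$ neighbours in $X_{i+1}$. Suppose $v$ is the image of an active vertex $u$, and only a tiny number of vertices in $X_1\cup\dots\cup X_j$ are used. Then we can \emph{send $u$ along the route}: we embed its unembedded children in $X_1$, their children in $X_2$, and so on. The new active vertices have images in $Y$. Sending all active vertices along routes a bounded number of times keeps an embedding tidy. Spending the top levels of subtrees in this way, in order to reach free space, is a technique of Besomi, Pavez-Sign\'e and Stein~\cite{BPS1,BPS2}.

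\begin{lemma}\label{reservoir}
Let $1/r\ll\gamma,\rho\le1$. Every $\gamma$-solid graph $H$ has a set $\Pi$ of at most $\rho k$ vertices with the following property. For each vertex $v$ and each nonempty $Y\subseteq V(H)$ there are $j\le r$ and sets $X_0=\{v\}$ and $X_1,\dots,X_j\subseteq\Pi$ such that each vertex of $X_i$ has $k/r$ neighbours in $X_{i+1}$ for $i<j$, and each vertex of $X_j$ has $|Y|/r$ neighbours in $Y$.
\end{lemma}

\begin{proof}
For each vertex $y$ take levels $L_0(y)=N(y),\dots,L_{r_0}(y)$. By Chernoff's bound, a random choice gives a set $\Pi$ of size at most $\rho k$ such that, for all $y$ and $i$, each vertex of $L_{i+1}(y)\setminus L_i(y)$ has $ck$ neighbours in $L_i(y)\cap\Pi$. Here $c\in(0,1)$ depends only on $\gamma$ and $\rho$.

Let $W_j(v,y)$ count the walks from $v$ to $y$ with $j$ inner vertices, all in $\Pi$. By induction, $\sum_{j\le i}W_j(v,y)k^{-j}\ge c^i$ for $v\in L_i(y)$. So, given $v$ and $Y$, there is $j\le r_0$ with
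\[\sum_{y\in Y}W_j(v,y)\ge c^{r_0}k^j|Y|/(r_0+1).\]
Let $X'_j$ be the set of vertices with $|Y|/r$ neighbours in $Y$. For $i<j$ let $X'_i$ be the set of vertices with $k/r$ neighbours in $X'_{i+1}\cap\Pi$. If $v\notin X'_0$, then each of our walks steps from outside some $X'_i$ into $X'_{i+1}$ at time $i$, or ends with a step from outside $X'_j$ into $Y$. There are at most $(j+1)k^j|Y|/r$ such walks, a contradiction. So we can take $X_i=X_i'\cap\Pi$ for $i\ge1$.
\end{proof}

\begin{definition}
A set $Y\subseteq V(G)$ is \emph{$\gamma$-mixing} if there is a $\gamma$-solid bipartite graph $H$ as follows. One class is a subset of $V(G)$ containing $Y$. The other class consists of copies of vertices of $G$, with at most $k/(ND)$ copies of each. Every edge of $H$ comes from an edge of $G$.
\end{definition}

Apply Lemma~\ref{reservoir} to $H$ and replace each copy by its original. For any constant $\rho$ this gives a \emph{reservoir} $\Pi\subseteq V(G)$ of size at most $\rho k$ such that, for all $y\in Y$ and all $Y'\subseteq Y$ with $|Y'|\ge ND$, there is a route of even length from $y$ to $Y'$ with inner sets in $\Pi$.

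Given $Y$ and $\Pi$, a tidy embedding is \emph{ready} if all active vertices belong to $Q$ and have images in $Y$, and only a tiny number of vertices of $\Pi$ are used. Let $A\subseteq Y$ and $B$ be nonempty sets of unused vertices outside $\Pi$ with $\delta(G(A,B))\ge2\rho k$. A \emph{visit} to $(A,B)$ has three steps. We send all active vertices to $A$. We then embed the next $\rho k$ vertices greedily, with $Q$ going to $A$ and $P$ going to $B$. Finally, we embed the children of the active vertices of $P$ in $A$. A ready embedding is still ready after boundedly many visits. Note that two sets of size $O(k)$ that span $\Omega(k^2)$ edges have subsets of the required minimum degree, for some constant $\rho$.

\subsection{Regularity}

A pair of disjoint sets $(A,B)$ is \emph{$\eps$-regular} if its density differs by at most $\eps$ from that of $(A',B')$, whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. We use Szemer\'edi's lemma in its degree form, with an initial partition (see~\cite{KS}).

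\begin{lemma}\label{reg}
For each $\eps>0$ there is $m_0$ such that the following holds for all $\eta\in[0,1]$, all graphs $H$ with $|H|\ge m_0$ and all $Y\subseteq V(H)$. There is a subgraph $H'$ with $|H'|\ge(1-\eps)|H|$ and $\deg_{H'}(v)\ge\deg_H(v)-(\eta+2\eps)|H|$ for all $v\in V(H')$. Its vertex set splits into at most $m_0$ independent clusters of equal size, each inside or disjoint from $Y$. In $H'$, any two clusters span no edge or form an $\eps$-regular pair of density at least $\eta$.
\end{lemma}

The next lemma says that the only obstacle to an embedding is a weight function. The fractional objects in its proof are a simple form of the skew-matchings of~\cite{DPRS}. In this section, $Q$ may be either class of $T$.

\begin{lemma}\label{fill}
Let $\gamma,\kappa,M>0$, and let $Y$ be $\gamma$-mixing with reservoir $\Pi$. Consider a ready embedding of a subtree $T'$ of $T$, with $q$ unembedded vertices in $Q$ and $p$ in $P$. Let $Z$ be a set of at most $Mk$ unused vertices outside $\Pi$. Then one of the following holds.
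\begin{enumerate}[(a)]
\item The embedding extends to $T'$. A tiny number of the new images lie in $\Pi$, and the others lie in $Z$.
\item There is $G'\subseteq G[Z]$ with $|G'|\ge|Z|-\kappa k$ and $\deg_{G'}(v)\ge\deg_{G[Z]}(v)-\kappa k$ for all $v\in V(G')$, and there is $w:V(G')\to[0,\infty)$ of total weight $w(G')$, such that
\[q\,w(y)+p\,w(x)>w(G')\quad\text{for all }yx\in E(G')\text{ with }y\in Y.\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|Z|\ge\kappa k$. Let $\rho\ll\eps\ll\eta\ll\kappa/M$ and apply Lemma~\ref{reg} to $G[Z]$. Let $L$ be the size of the clusters. Obtain $G'$ from $H'$ by deleting $3\eta L$ vertices from each cluster.

If (b) fails, then for each $w$ of total weight $1$ some edge $yx$ with $y\in Y$ has $qw(y)+pw(x)\le1$. By the minimax theorem, there is a random edge $yx$ of $G'$ with $y\in Y$ such that $q\Pr(y=v)+p\Pr(x=v)\le1$ for all $v$.

Cut the rest of the order into intervals of length $\rho k$. For each interval sample $yx$ independently, and assign its vertices in $Q$ to the cluster of $y$ and its vertices in $P$ to the cluster of $x$. Each cluster receives at most $(1-3\eta)L$ vertices in expectation. By Hoeffding's inequality, there is an outcome in which each receives at most $(1-2\eta)L$.

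Now embed each interval by a visit inside its pair of clusters. This is possible because each cluster always has $\eta L$ unused vertices, and the unused parts of the pair have density at least $\eta-\eps$.
\end{proof}

\subsection{Exchanges}

To use the last few vertices of a set, we move tree vertices that have already been embedded. Randomly prepared switchings of this kind were used for spanning trees in~\cite{BHKMPP,KM}. We need chains of them.

\begin{lemma}\label{abs}
Let $\mu\ll\beta\ll\gamma$ and let $G(A,B)$ be $\gamma$-solid. Let $\cY$ be a family of at most $k^2$ subsets of $A$, each of size at least $\gamma k$. Let $Z$ be a set of at most $k^2$ vertices, each with at least $\gamma k$ neighbours in $B$.

Consider a tidy embedding of at most $\sqrt\beta k$ vertices. Let $F$ consist of the unembedded vertices among the next $m\le\beta k$, and suppose $|F\cap Q|\ge\beta^2k$. Suppose also that if the parent of $u\in F$ is embedded, then its image has $\gamma k$ neighbours in $A$ if $u\in Q$, and in $B$ if $u\in P$.

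Then we can embed $F\cap Q$ in $A$ and $F\cap P$ in $B$ so that the following \emph{exchange} can be made $\mu k$ times, however the embedding is extended in between. Given an unused $z\in Z$ and a set $Y\in\cY$, we re-embed some vertices of $F$ whose neighbours all lie in $F$. As a result $z$ becomes used, one vertex of $Y$ becomes unused, and the set of used vertices is otherwise unchanged.
\end{lemma}

We say that we \emph{pay with $z$} for a vertex of $Y$.

\begin{proof}
Embed $F$ in order, choosing each image $\phi(u)$ uniformly among the unused neighbours of the image of its parent in the prescribed set. Let $c>0$ depend only on $\gamma$, and fix $A'\subseteq A$ and $B'\subseteq B$ with $e(A',B')\ge ck^2$. Say that $u\in F\cap Q$ \emph{serves} $(A',B')$ if $\phi(u)\in A'$ and all neighbours of $u$ lie in $F$ and have images in $B'$. We claim that
\begin{equation}\label{serve}
\text{with probability at least $1-e^{-\sqrt k}$, at least $\sqrt\mu k$ vertices serve $(A',B')$.}
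\end{equation}
Passing to subsets, assume that $G(A',B')$ has minimum degree $\Omega(k)$. Take levels $B'=L_0,\dots,L_{r'}$ in $G(A,B)$. By~\eqref{order}, the degrees in $F$ sum to at most $3\beta k$. So at least $\beta^2k/2$ vertices $u\in F\cap Q$ have degree at most $8/\beta$, and have all their children and their $r'+1$ nearest ancestors in $F$.

For such a $u$, consider the steps that embed its $r'$ nearest ancestors, $u$ itself and its children. Call a step good if it moves to a lower level or, once $B'$ has been reached, stays in $G(A',B')$. If all these steps are good, then $u$ serves $(A',B')$. Given the past, and given that the earlier steps for $u$ were good, each step is good with probability at least a constant depending only on $\gamma$.

Vertices at distance more than $2r'+4$ involve disjoint sets of steps. So we can split our vertices $u$ into $\Delta^{O(1)}$ classes such that, in each class, the successes dominate independent trials with a success probability depending only on $\beta$ and $\gamma$. Chernoff's bound, applied to the classes of size at least $k^{2/3}$, gives~\eqref{serve}.

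For each $Y\in\cY$ take levels starting from $Y$, and let $Y=A_0\subseteq\dots\subseteq A_r=A$ be their parts in the class $A$. If $z\in A_j\setminus A_{j-1}$, then $e(A_{j-1},N(z)\cap B)\ge k^2/r^2$. If $z\in Z$, then $e(A,N(z)\cap B)\ge\gamma^2k^2$. These are polynomially many pairs, so we can fix $\phi$ such that each of them is served by $\sqrt\mu k$ vertices.

To make an exchange, take a vertex serving $(A,N(z)\cap B)$ that has never been moved, and move it to $z$. This frees some $z'\in A$. If $z'\in A_j\setminus A_{j-1}$ with $j\ge1$, move an unmoved vertex serving $(A_{j-1},N(z')\cap B)$ to $z'$, and continue in this way. After at most $r+1$ moves a vertex of $Y$ is free. Only vertices of $Q$ move, and $(r+1)\mu<\sqrt\mu$, so we can do this $\mu k$ times.
\end{proof}

\section{Host graphs with room to spare}\label{sec:room}

From now on $\delta(G)\ge\frac k2$. Unless we say otherwise, $Q$ is the larger class of $T$, and we write $t_1=|Q|\ge t_2=|P|$. Note that $\delta(G)\ge\lceil\frac k2\rceil\ge t_2$. Our first lemma needs this exact bound.

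\begin{lemma}\label{narrow}
Let $\eps\ll\lambda\le\frac1{10}$ and $t_2\ge(\frac12-\eps)k$. Let $A,B\subseteq V(G)$ be disjoint, with $|A|\ge(\frac12+\lambda)k$ and $|B|\le(\frac12+\eps)k$. If each vertex of $A$ has at least $(\frac12-\eps)k$ neighbours in $B$, then $T$ embeds in $G$.
\end{lemma}

\begin{proof}
Shrink $A$ to size $(\frac12+\lambda)k$. Delete from $B$ the at most $2\sqrt\eps k$ vertices that miss more than $\sqrt\eps k$ vertices of $A$, and replace $\eps$ by $3\sqrt\eps$. After shrinking $B$ further if necessary, we have $(\frac12-\eps)k\le|B|\le t_2$, and each vertex of $A\cup B$ misses at most $\eps k$ vertices on the other side. So we can embed greedily between $A$ and $B$ as long as more than $\eps k$ vertices are available on each side. Note that $t_1\le|B|+3\eps k$ and $t_2\le|B|+2\eps k$.

Let $\eps\ll\beta\ll\beta'\ll\lambda$. We use the standard fact that a tree with at least $m$ edges is the union of two subtrees with one common vertex, one of which has between $m$ and $2m$ edges.

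\step{Case 1:} $P$ contains at least $\beta k$ leaves.

By splitting $T$ repeatedly, we find a subtree $F$ with $|F|\le\lambda k/4$ that contains a set $\Lambda$ of $100\eps k$ of these leaves. Choose $m$ such that at least half of $\Lambda$ have a neighbour with at most $m$ leaves in $\Lambda$, and at least half have a neighbour with at least $m$ leaves in $\Lambda$. Call the former leaves light.

Try to embed $F$ from a root in $Q$, with $Q$ going to $A$, the light leaves going outside $B$, and the rest of $P$ going to $B$. Embed light leaves at the same time as their parent. This works if, at every moment, more than $\eps k$ unused vertices of $A$ have $m$ unused neighbours outside $B$. In that case we finish greedily, as $B$ receives at most $t_2-50\eps k$ vertices.

Otherwise there is $A'\subseteq A$ with $|A'|\ge(\frac12+\frac\lambda2)k$ and $\Delta(G[A'])<m$, and we start again. Take a set $R\subseteq Q$ of at most $\lceil6\eps k/m\rceil$ vertices that have at least $6\eps k$ leaves in $\Lambda$ in total. Take an independent set $I\subseteq A'$ of size $2|R|$. Its closed neighbourhood $N[I]$ contains at most $13\eps k$ vertices of $A'$. The set $B'$ of vertices of $B$ with $|R|$ neighbours in $I$ has size at least $|B|-2\eps k$.

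Embed $T$ without the leaves at $R$ greedily, with $R$ going to $I$, the rest of $Q$ going to $A'\setminus N[I]$, and $P$ going to $B'$. Each vertex of $I$ has at least $t_2$ neighbours, and none of them is the image of a vertex of $Q$. So we can add the missing leaves.

\medskip
From now on $P$ contains fewer than $\beta k$ leaves. The degrees in $P$ sum to $k$, so the degrees that are at least $3$ sum to at most $6\beta k$. A \emph{stalk} is a vertex of $P$ of degree $2$ that is adjacent to a leaf. Then
\begin{equation}\label{stalk}
\text{$T$ has at least $\beta k$ stalks, or it has $\ell\le8\beta k$ leaves.}
\end{equation}

\step{Case 2:} $G-B$ has a matching of $\beta'k$ edges $a_iz_i$ with $a_i\in A$.

If there are $\beta k$ stalks, delete their leaves. Embed the rest greedily, with $Q$ going to $B$, these stalks going to vertices $a_i$, and the rest of $P$ going to unmatched vertices of $A$. Then put the deleted leaves on the corresponding $z_i$.

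So assume $\ell\le8\beta k$. Split $T$ at a vertex $v$ into subtrees $F$ and $F'$ with $\beta'k/10\le e(F)\le\beta'k/5$, and embed the root $v$ in $B$. We embed $F$ as follows. A vertex whose parent is in $B$ goes to the end $a_i$ of an untouched matching edge, and its first child, if any, goes to $z_i$ at once. Any other vertex goes to an arbitrary unused neighbour of the image of its parent. We then want to embed $F'$ alternately in $B$ and $A$.

The vertices that go to $B$ form an independent set $I$ of $T$. Let $g$ be the number of edges of $F$ with no end in $I$. In $F$, the vertices of $I$ have at most $g+\ell$ children, so there are at most $g+2\ell$ of them. Thus $e(F)\le3g+3\ell$ and $g\ge\beta'k/40$. As $2|I|-\ell\le k-g$, we get $|I|<|B|-\eps k$. The vertices of $F'$ that go to $A$ are also independent, so there are at most $(k+\ell)/2$ of them. Hence $F'$ can be embedded greedily.

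\step{Case 3:} There is no such matching.

Then there is a set $U$ of at most $2\beta'k$ vertices outside $B$ such that $N(A\setminus U)\subseteq B\cup U$. Let $U_0\subseteq U$ be maximal with $|N(U_0)\cap(A\setminus U)|\le|U_0|$. Put $U'=U\setminus U_0$ and $A'=A\setminus(U\cup N(U_0))$. Then $N(A')\subseteq B\cup U'$, and by Hall's theorem the vertices $z\in U'$ have distinct neighbours $z^*\in A'$.

Root $T$ at a non-leaf in $Q$ and embed it from the top down, leaving stalks and their leaves to the end. A vertex of $P$ of degree at most $2$ goes to $U'$ if possible, and to $B$ otherwise. If it goes to $z\in U'$, then its child goes to $z^*$. The other vertices of $P$ go to $B$, and the other vertices of $Q$ go to $A'\setminus\{z^*:z\in U'\}$.

As $\delta(G)\ge t_2$, we can only get stuck at a vertex $p\in P$ of degree at least $3$. At that moment at most $\eps k$ vertices of $B$ are unused, so at most $3\eps k$ vertices of $P$ are unembedded. By~\eqref{stalk}, we have $\ell\le8\beta k$. Some vertex of degree at most $2$ has gone to $B$, so at least $t_2-|B|$ vertices of $U'$ are used. Hence some $z\in B$ is unused.

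At most $\eps k$ vertices of $Q$ have images outside $N(z)$, and their degrees sum to at most $2\eps k+\ell$. So there is a vertex $u$ embedded in $B$ whose embedded neighbours all have images in $N(z)$, and whose image is adjacent to the image of the parent of $p$. Move $u$ to $z$, put $p$ in its place, and continue.
\end{proof}

\begin{lemma}\label{hub}
There are $\eps_1>0$ and $\Omega\ge1$ such that the following holds. Let $A,S\subseteq V(G)$ be disjoint and nonempty, with $|A|\ge\Omega|S|$. If each vertex of $A$ has $(\frac12-\eps_1)k$ neighbours in $S$, then $T$ embeds in $G$.
\end{lemma}

\begin{proof}
Let $\eps_1$ be small and $\Omega=6/\eps_1$. In $G(A,S)$, repeatedly delete vertices of $S$ of degree less than $5k$, and vertices of $A$ that have lost $\eps_1k$ neighbours. At most $5|S|/\eps_1<|A|$ vertices of $A$ are deleted. Embed $T$ in the remaining graph, placing each vertex of $Q$ on a vertex of $A$ with $\Delta$ unused neighbours and embedding its children at once. If this fails, then $3k$ vertices of $A$ each have $(\frac12-3\eps_1)k$ neighbours among the at most $t_2$ images of $P$. Then Lemma~\ref{narrow} applies.
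\end{proof}

\begin{lemma}\label{large}
Let $\theta\ll\eps$ and $\gamma,M>0$. Let $Y\subseteq Z\subseteq V(G)$, where $Y$ is $\gamma$-mixing, $|Y|\ge(1-\theta)k$ and $|Z|\le Mk$. Suppose each vertex of $Y$ has $(\frac12-\theta)k$ neighbours in $Z$, and $T$ does not embed in $G$. Then $|Y|\le(1+\eps)k$. Moreover, either $t_2\le\eps k$, or all but $\eps k$ vertices of $Y$ have at least $k/3$ neighbours in $Y$.
\end{lemma}

\begin{proof}
Let $\theta\ll\sigma\ll\eps$. Take a reservoir of size at most $\theta k/3$, embed a root from $Q$ in $Y$, and apply Lemma~\ref{fill} with $\kappa=\theta/3$ to the rest of $Z$. We obtain $G'$ and $w$ with
\begin{equation}\label{price}
t_1w(y)+t_2w(x)>w(G')\quad\text{for all }yx\in E(G')\text{ with }y\in Y':=Y\cap V(G').
\end{equation}
Here $|Y'|\ge|Y|-\theta k$, and the vertices of $Y'$ have degree at least $d:=(\frac12-2\theta)k$ in $G'$.

Let $y_0\in Y'$ have minimum weight $\alpha$, and let $B$ be a set of $d$ of its neighbours. Scale $w$ so that $\max\{\alpha,\min_Bw\}=1$. By~\eqref{price} this is possible, and
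\begin{equation}\label{total}
w(G')<\alpha t_1+t_2=\alpha(k+1)+(1-\alpha)t_2.
\end{equation}

First suppose $\alpha\ge1-\sigma$. Then $|Y'|\le(1+2\sigma)k$ and $w(G')-(1-\sigma)|Y'|\le2\sigma k$. So all but $2\sqrt\sigma k$ vertices of $Y'$ have weight at most $1+\sqrt\sigma$, and all but $4\sigma k$ other vertices have weight at most $\frac12$. If $\eps k$ vertices of $Y$ have fewer than $k/3$ neighbours in $Y$, then $G'$ has an edge between vertices of these two kinds. Now~\eqref{price} gives $(1+\sqrt\sigma)t_1+t_2/2>(1-2\sigma)k$, and so $t_2\le\eps k$.

Now suppose $\alpha<1-\sigma$. Let $w_0$ be $1$ on $B$, $\alpha$ on $Y'\setminus B$, and $0$ elsewhere. Then $w\ge w_0$, and~\eqref{total} reads
\[(w-w_0)(G')+\alpha\big(|Y'\cup B|-k-1\big)+(1-\alpha)(d-t_2)<0.\]
The last two terms are each at least $-3\theta k$. It follows that $t_2\ge(\frac12-\sqrt\theta)k$, that $w_0(G')\ge\alpha t_1+t_2-6\theta k$, and that $E:=\{v:w(v)>w_0(v)+\sqrt\theta\}$ has size at most $6\sqrt\theta k$.

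Let $A=Y'\setminus(B\cup E)$. By~\eqref{price}, each neighbour in $G'$ of a vertex of $A$ has weight at least $1-2\sqrt\theta>\alpha+\sqrt\theta$, and hence lies in $B\cup E$. Lemma~\ref{narrow} gives $|A|<(\frac12+\sigma)k$. So $|Y|\le(1+2\sigma)k$, and $Y$ differs from $A\cup B$ in at most $3\sigma k$ vertices. Both $A$ and $B$ have size at least $(\frac12-\sigma)k$, and each vertex of $A$ misses at most $6\sqrt\theta k$ vertices of $B$. So all but $\eps k$ vertices of $Y$ have $k/3$ neighbours in $Y$.
\end{proof}

\section{The proof of Theorem~\ref{structure}}\label{sec:structure}

We first find solid subgraphs. We then show that they fall into small groups with few connections to the rest of the graph.

\begin{lemma}\label{sparse}
Let $\gamma\ll\eps\le1$. Every graph of average degree at least $\eps k$ contains $T$ or a $\gamma$-solid subgraph on at most $3k$ vertices.
\end{lemma}

\begin{proof}
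Pass to a subgraph of minimum degree at least $\eps k/2$. For a set $U$ of at most $k+1$ vertices, let $S(U)$ be the set of vertices with $\eps k/4$ neighbours in $U$. If $|S(U)|\ge\eps k/100$ for some $U$, apply Lemma~\ref{solid}(a) to $U$ together with $\eps k/100$ vertices of $S(U)$.

Otherwise we embed $T$ in boundedly many stages, such that after each stage the image of every active vertex has $\eps k/8$ unused neighbours. Let $U$ be the set used before a stage. We first embed the children of all active vertices, and then the next $\eps k/10$ vertices, all outside $U\cup S(U)$. Each new image has $\eps k/4$ neighbours outside $U$. So the stage can be completed, and the condition holds again.
\end{proof}

Set $K=N^2D$. For a family $\cF$ of graphs, $V(\cF)$ is the union of their vertex sets.

\begin{lemma}\label{hop}
Let $\gamma,\gamma'>0$ and $J=\lceil5/\gamma\rceil$, and suppose $T$ does not embed in $G$. Let $\cF$ be a nonempty family of disjoint $\gamma'$-solid subgraphs of $G$, called \emph{blocks}. Suppose each block has a subgraph of minimum degree at least $\gamma k$, called its \emph{kernel}. Then there is $\cG\subseteq\cF$ with $1\le|\cG|\le J$ such that fewer than $K$ vertices of $V(\cG)$ have $K$ or more neighbours in
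\[X(\cG):=\{v\in V(G):v\text{ has at least $K$ neighbours in }V(\cF\setminus\cG)\}.\]
\end{lemma}

\begin{proof}
Suppose not. Let $\emptyset\ne\cG\subseteq\cJ\subseteq\cF$ with $|\cJ|\le J$. Divide $V(\cF\setminus\cG)$ into at most $J$ \emph{targets}: the blocks of $\cJ\setminus\cG$, and the set $V(\cF\setminus\cJ)$. By the pigeonhole principle, there are a set $S_1$ of $ND$ vertices in one block of $\cG$, a set $S_2$, and a set $S_3$ inside one target, such that each vertex of $S_i$ has $D$ neighbours in $S_{i+1}$ for $i=1,2$. We may assume $|S_2|,|S_3|\le ND^3$. Fix one such \emph{bridge} for each pair $(\cG,\cJ)$.

Start with $\cG$ consisting of any one block of $\cJ$, and keep adding the target of the bridge of $(\cG,\cJ)$ to $\cG$ while this target is a block of $\cJ$. This shows that from each block of $\cJ$, a chain of at most $J$ bridges leads to $V(\cF\setminus\cJ)$.

Let $\cF_0$ consist of one block. Obtain $\cF_{i+1}$ from $\cF_i$ by adding all blocks that meet the bridge of some pair $(\cG,\cJ)$ with $\cJ\subseteq\cF_i$. Then $|\cF_J|\le(ND)^{O(1)}$. So the union $\Gamma$ of all bridges with $\cJ\subseteq\cF_J$ has at most $\sqrt k$ vertices. In each block fix a set $\Pi$ of size at most $\gamma k/10$ from Lemma~\ref{reservoir}. We will use $\Gamma$ and these sets only for routes, so only a tiny number of their vertices will be used.

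Embed a root of $T$ in the block of $\cF_0$, and continue in at most $J$ stages. Before stage $i$, the active vertices and all vertices not embedded along routes have images in $V(\cF_{i-1})$. Let $\cJ\subseteq\cF_{i-1}$ consist of the blocks with at least $\gamma k/4$ used vertices. Then $|\cJ|\le J$.

Inside a block, there is a route from any vertex to the first set of any bridge starting there. So we can send the active vertices along chains of bridges until they all lie in blocks of $\cF_i\setminus\cJ$. In each of these blocks, the unused vertices of the kernel outside $\Pi\cup\Gamma$ induce minimum degree at least $\gamma k/2$. Send the active vertices there, and embed the next $\gamma k/4$ vertices greedily, each in the same block as its parent. This embeds $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
If $s\ge k$, then (b) holds with no sets $Z_i$. So we can use our conventions with $C_0$ in place of $C$. Suppose $T$ does not embed in $G$. Take $\eps_1$ and $\Omega$ from Lemma~\ref{hub}, and take $\gamma$ from Lemma~\ref{sparse} with $\eps=\eps_1/10$. Set $J=\lceil5/\gamma\rceil$, $M=4J$ and $\rho=\eps_1/(10J)$.

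We choose disjoint blocks one after another. Take a $\gamma$-solid kernel on at most $3k$ of the remaining vertices. Keep adding remaining vertices that have $\rho k$ neighbours in the current block, until there are none or the block has $4k$ vertices. In the latter case the block is \emph{full}. By Lemma~\ref{solid}(b), all blocks are $\gamma'$-solid for a constant $\gamma'\le\gamma$. Let $V_0$ be the set that remains when no further kernel exists. Then $G[V_0]$ has average degree less than $\eps_1k/10$, and each vertex of $V_0$ has fewer than $\rho k$ neighbours in each block that is not full.

Applying Lemma~\ref{hop} repeatedly to the remaining blocks, we divide the blocks into groups $\cG_1,\dots,\cG_m$, where $m\le n/(\gamma k)$. For $v\in V(G)$, let $i(v)$ be the least $i\ge1$ such that $v$ has fewer than $K$ neighbours in $\bigcup_{j>i}V(\cG_j)$. A vertex of $V(\cG_i)$ is \emph{special} if it has at least $K$ neighbours $v$ with $i(v)>i$. Each group has fewer than $K$ special vertices.

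A pair $(u,v)$ of adjacent vertices is \emph{stray} if $u\in V(\cG_i)$ is not special and $i(v)\ne i$. Each $u$ is in fewer than $K$ such pairs with $i(v)>i$, and each $v$ is in fewer than $K$ such pairs with $i(v)<i$. So
\begin{equation}\label{stray}
\text{there are at most $2Kn$ stray pairs.}
\end{equation}
If $v\in V(\cG_i)$ and $i(v)\ne i$, then $v$ is the second entry of at least $\gamma'k/2$ stray pairs. Let $E$ consist of these vertices and the special ones. Then $|E|\le5Kn/(\gamma'k)$. We claim that
\begin{equation}\label{V0}
|V_0|\le NKn/k.
\end{equation}

Suppose not. Then there are at most $2k|V_0|/N$ stray pairs, and $|E|\le|V_0|/(4\Omega)$. Call a group full if it contains a full block, and let $S$ be the union of $E$ and all full groups. Consider an edge from $v\in V_0$ to a vertex outside $S$. It lies in $V_0$, or comes from a stray pair, or is one of at most $J\rho k$ edges from $v$ to the group $\cG_{i(v)}$. So on average, a vertex of $V_0$ has at most $\eps_1k/2$ neighbours outside $S$. Hence half of $V_0$ have $(\frac12-\eps_1)k$ neighbours in $S$, and Lemma~\ref{hub} gives $|S|\ge|V_0|/(2\Omega)$.

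Thus there are at least $|V_0|/(4\Omega Mk)$ full groups. By Markov's inequality, there is a full group $\cG_i$ in which at most $24\Omega Mk^2/N$ stray pairs start, and such that at most $24\Omega Mk$ vertices $v\in V_0\cup E$ have $i(v)=i$. The set $Z=V(\cG_i)\cup\{v:i(v)=i\}$ then has size at most $25\Omega Mk$. By Lemma~\ref{solid}(c), a full block of $\cG_i$ contains a $\frac{\gamma'}2$-mixing set of size $2k$. Take $\theta$ from Lemma~\ref{large} for $\eps=\frac14$. As $N$ is large, all but $k/4$ vertices of this set have $(\frac12-\theta)k$ neighbours in $Z$. This contradicts Lemma~\ref{large} and proves~\eqref{V0}.

Now let $Z_i=V(\cG_i)\setminus E$. These sets miss at most $2NKn/k$ vertices. An edge leaving $Z_i$ comes from a stray pair or ends at some $v\in V_0\cup E$ with $i(v)=i$. So, by~\eqref{stray},
\[\sum_ie(Z_i,V(G)\setminus Z_i)\le2Kn+Mk\cdot2NKn/k.\]
As $C_0\gg N$, this gives (b).
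\end{proof}

\section{Host graphs with no room to spare}\label{sec:span}

Set $h=N^4D$. In this section we find $T$ when there is an almost isolated set of about $k$ vertices, $h$ of which have degree at least $k$.

\begin{lemma}\label{span}
Let $\eps$ be small. Suppose $\delta(G)\ge\frac k2$, and there are $X\subseteq W\subseteq V(G)$ with $|X|=h$ and $|W|\le(1+\eps)k$ such that
\begin{enumerate}[(i)]
\item each vertex of $W$ has $k/7$ neighbours in $W$, and each other vertex has $k/5$ neighbours outside $W$;
\item all but $\eps k$ vertices of $W$ have $(\frac12-\eps)k$ neighbours in $W$; and
\item each vertex of $X$ has degree at least $k$ and has $(1-\eps)k$ neighbours in $W$.
\end{enumerate}
Then $T$ embeds in $G$.
\end{lemma}

\begin{proof}
Choose $\eps\ll\mu'\ll\beta'\ll\gamma'\ll\nu\ll\xi\ll\mu\ll\beta\ll\gamma=10^{-4}$.

All but $O(\eps)k$ vertices of $W$ see at least $0.99h$ vertices of $X$. Together with $\lfloor k/h\rfloor$ copies of each vertex of $X$, they form an almost complete bipartite graph, which is solid. Add a copy of $W$ to the class of copies, and then add the rest of $W$ to the other class. By Lemma~\ref{solid}(b), $W$ is mixing. Fix a reservoir $\Pi\subseteq W$ of size at most $\eps k$. We may assume that
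\begin{equation}\label{exits}
\text{fewer than $ND$ vertices of $W$ have $D$ or more neighbours outside $W$.}
\end{equation}

Indeed, suppose $S$ is a set of $ND$ such vertices. Root $T$, let $T''$ be $T$ without its last $k/10$ vertices, and let $Q$ be the larger class of $T''$. Let $Y$ be the set of vertices of $W$ that satisfy the bound in (ii). Embed the root, and its children if necessary, to get a ready embedding. Apply Lemma~\ref{fill} with $\kappa=\eps$ to the unused part of $W\setminus(\Pi\cup S)$.

Suppose (b) holds. Let $y\in Y\cap V(G')$ have minimum weight, let $x$ be a neighbour of $y$ of minimum weight, and put $\omega=w(y)+\max\{w(y),w(x)\}$. Then $w(G')\ge0.49k\omega$, while $qw(y)+pw(x)\le0.46k\omega$, a contradiction. So $T''$ embeds as in (a). Send the active vertices to $S$ and from there out of $W$, and finish greedily in $G-W$. This proves~\eqref{exits}.

By~\eqref{exits} and (iii), $|W|\ge k+2-D$. If no edge leaves $W$, then $|W|\ge k+1$, and we set $T'=T$. Otherwise, take an edge of $T$ that cuts off a subtree with between $k^{2/3}$ and $2\Delta k^{2/3}$ vertices. Map it to an edge leaving $W$, and embed this subtree greedily in $G-W$. Let $T'$ be the rest of $T$, rooted at the vertex that is already embedded. In both cases $n':=|T'|\le|W|$, and it remains to embed $T'$ in $G[W]$.

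\step{Case 1:} $e(S,S')\ge\nu k^2$ for all $S,S'\subseteq W$ of size at least $(\frac12-\nu)k$.

Let $W'=W\setminus\Pi$. We check that $G(W',W')$ is $\gamma'$-solid. Let $S$ be the smaller side of a cut, with parts $S_1,S_2$ in the two classes, where $|S_1|\ge|S_2|$. If $|S|\le k/10$, then each vertex of $S$ has $k/30$ neighbours outside $S$. If $|S|>k/10$ and fewer than $\nu k^2/1000$ edges leave $S$, then (ii) gives first $|S_2|\ge(\frac12-\nu)k$, and hence $|W'\setminus S_2|\ge|S_1|\ge(\frac12-\nu)k$. This contradicts the assumption of the case.

Apply Lemma~\ref{abs} to the first $\beta'k$ vertices after the root, with $A=B=W'$, $Z=W$ and $\cY=\{N(v)\cap W':v\in W\}$. Here $Q$ is the class containing most of these vertices. Embed the children of the active vertices of $P$, so that the embedding is ready for $Y=W$. Set aside the unembedded vertices among the last $\mu'k$. Apply Lemma~\ref{fill} to the remaining tree and the unused part of $W'$, with $\kappa=\eps$.

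Suppose (b) holds. Then $q+p\le|G'|$. If $|N_{G'}(S)|<|S|$ for some $S$, then $S'=V(G')\setminus N_{G'}(S)$ also has $|N_{G'}(S')|<|S'|$. By (i), both sets have at least $k/8$ vertices. So by (ii), both have at least $(\frac12-\nu)k$. But $G'$ has no edge between them, a contradiction. By Hall's theorem, there is thus a permutation $\pi$ of $V(G')$ with $v\pi(v)\in E(G')$ for all $v$. Summing the inequality in (b) over these edges gives $q+p>|G'|$, a contradiction.

So (a) holds. We add the remaining vertices one at a time, paying with any unused vertex of $W$ for a neighbour of the image of the parent.

\medskip
If we are not in Case 1, take $S,S'$ of size $(\frac12-\nu)k$ with $e(S,S')<\nu k^2$. All but $O(\sqrt\nu)k$ vertices of either set satisfy (ii) and have at most $\sqrt\nu k$ neighbours in the other set. If some vertex of $S\cap S'$ does so for both sets, then $|S\cup S'|\le(\frac12+3\sqrt\nu)k$. Otherwise $|S\cap S'|=O(\sqrt\nu)k$.

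Put $W_1=S$ and $W_2=W\setminus S$. Let the \emph{partner} of $W_i$ be $W_{3-i}$ in the first situation and $W_i$ in the second. By (ii), only $O(\sqrt\nu)k^2$ edges are missing between a part and its partner. Move each of the $O(\nu^{1/4})k$ vertices with more than $\nu^{1/4}k$ missing edges to a part whose partner contains $k/14$ of its neighbours. Now both parts have size $\frac k2\pm\xi k$, and each vertex has $k/15$ neighbours in the partner of its part.

Call a vertex of $W\setminus X$ \emph{typical} if it sees $0.99h$ vertices of $X$ and misses at most $\xi k$ vertices in the partner of its part. All but $\xi k$ vertices are typical. To \emph{prepare} a part $W_i$ means to apply Lemma~\ref{abs} with the following sets: $A$ and $B$ are the typical vertices of $W_i$ and of its partner, $Z=W_i\cup X$, and $\cY=\{N(v)\cap A:v\in B\cup X\}$.

Suppose the parent of $u$ is embedded in $X$ or at a typical vertex of the partner of $W_i$. To \emph{place $u$ in $W_i$} means to embed it at an unused typical vertex of $W_i$ adjacent to this image. If there is none, we first pay for one. We pay with a vertex of $W_i\setminus X$ if possible, and otherwise with a vertex of $X$. Payments are only needed once at most $3\xi k$ vertices of $W_i$ are unused, so there are fewer than $\mu k$ of them.

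\step{Case 2:} Each part is its own partner.

We may assume that the root is embedded in $W_1$. Embed its children at typical vertices of $W_1$, and prepare $W_1$ with the next $\beta k$ vertices. Embed the children of all active vertices in $X$, and prepare $W_2$ with the next $\beta k$ vertices. Continue in order, placing vertices in $W_2$, until all of $W_2\setminus X$ is used. Embed in $X$ the children of all active vertices that are not in $X$ themselves. Place all remaining vertices in $W_1$. Since $n'\le|W|$, we can always pay.

\step{Case 3:} The two parts are partners of each other.

Call the parts $A$ and $B$, where $|A\setminus X|\ge|B\setminus X|$, and move $X$ to $B$. As long as $|B|<\frac k2$ and some vertex of $A$ has $2\gamma k$ neighbours in $A$, move it to $B$. We increase $\xi$ by a constant factor and define typical vertices with respect to the new parts. Each vertex of $A$ has $k/16$ neighbours in $B$, and each vertex of $B$ has $\gamma k$ typical neighbours in $A$. So preparing and placing work as before. Also,
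\begin{equation}\label{Abig}
|A|+h/2\ge n'/2.
\end{equation}
This is clear if only $X$ was moved, and otherwise it follows from $|B|\le\frac k2+1$.

We will assign each vertex of $T'$ to $A$ or $B$. There are two \emph{natural} assignments, which follow the bipartition of $T'$. We may \emph{cut} the order in up to three places and use a natural assignment on each interval.

In a preliminary phase we then construct a tidy embedding of $O(\xi)k$ vertices. It uses a tiny number of vertices of $X$, and its active vertices have typical images. Each vertex embedded in this phase is reassigned to the part containing its image. Let $a$ and $b$ be the numbers of vertices assigned to $A$ and $B$. A \emph{clash} is an unembedded vertex assigned to the same part as its parent. By~\eqref{order}, the number of clashes is tiny. We claim that we can achieve the following.
\begin{enumerate}[(\text{A}1)]
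\item Each part is assigned at least $\beta k/40$ unembedded vertices among the first $\beta k$.
\item We have $a\le|A|+\frac34h$, and $b$ plus the number of clashes is at most $|B|$.
\item If there is a cut, then $b\le|B|-h/2$ and no cut lies among the last $h/20$ vertices.
\end{enumerate}

Let us first see why this suffices. Divide the first $\beta k$ vertices into at most $110$ intervals without cuts, each of length at most $\beta k/100$. By (A1), each part receives $2\beta^2k$ vertices from at least two intervals. So we can use one interval to prepare $A$ and a different one to prepare $B$. We embed $T'$ in order, and outside these two intervals we place each vertex in its part. The only exception is a clash whose parent has a typical image. We embed it in $X$ right after its parent, or right after the phase or preparation in which its parent is embedded.

We can always pay. Suppose first that $A\cup X$ is used up. As $n'\le|W|$, the set $B\setminus X$ is not, so no vertex of $X$ was paid for $B$. Then $a>|A|+\frac34h$, contradicting (A2). If $B$ is used up, then $A$ is not, so no vertex of $X$ was paid for $A$. By (A2), no vertex remains to be placed in $B$.

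Clashes from the preliminary phase are dealt with at the start. When we deal with any other clash, at least $h/30$ vertices are unembedded, by (A3). Then at least $h/30$ vertices of $X$ are unused. This follows from (A2) and (A3) if vertices of $X$ were paid for at most one part. If they were paid for both parts, then all unused vertices of $W$ lie in $X$, and it follows from $n'\le|W|$. So each typical vertex has an unused neighbour in $X$, as required.

\medskip
It remains to achieve (A1)--(A3). Unless we say otherwise, the preliminary phase is trivial: if $T'=T$ we embed the root at a typical vertex of its part, and if $T'\ne T$ we embed the children of the root at typical vertices. Note that moving a cut by one position changes $a$ by at most one.

Suppose first that in some initial segment $I$ of length at most $\beta k$, the two classes differ in size by at least $\beta k/10$. Cut after $I$, and use a second cut to divide the remaining vertices evenly between $A$ and $B$. Since $|A|+\frac23h=n'/2+O(\xi)k$, a third cut inside $I$ gives $a=|A|+\frac23h\pm1$. Each part then receives $|I|/2-O(\xi)k$ vertices of $I$. Removing any cuts among the last $h/20$ vertices, we get (A1)--(A3).

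So assume there is no such $I$. Then (A1) holds for all assignments with at most one cut. Let $t_1'\ge t_2'$ be the class sizes of $T'$. If $t_1'>|A|+\frac23h$, then by~\eqref{Abig} one cut gives $a=|A|+\frac23h\pm1$, and we finish as before. So assume $t_1'\le|A|+\frac23h$. From now on we use no cuts.

Let $D'=0$ if $T'=T$, and $D'=D$ otherwise. If $t_2'\le|B|-D'$, we assign the smaller class to $B$ and are done. So let $t_2'>|B|-D'$, and put $\tau=\lceil\frac k2\rceil-|B|$. Then $1\le\tau=O(\xi)k$, and $\tau>\sqrt k$ if $T'\ne T$. Both natural assignments have $b\le|B|+2\tau+D'$. Each vertex of $A$ has at least $\tau$ neighbours outside $B$, and fewer than $2\gamma k$ neighbours in $A$. We use edges inside $A$ to lower $b$.

\emph{Suppose $\tau>\sqrt k$.} By~\eqref{exits}, $G[A]$ has at least $\tau k/5$ edges. After deleting any $7\tau$ vertices it still has $\tau k/6$ edges, and so it has a subgraph $H$ of minimum degree at least $\tau/4$. At least $k/25$ vertices of $B$ have $|H|/40\ge D$ neighbours in $H$. Each typical vertex of $A$ sees almost all of these. Hence, while only $O(\xi)k$ vertices are used, each vertex of $W$ has a route of length at most $4$ to $V(H)$ through unused vertices outside $X$.

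Take the natural assignment that gives $B$ at least half of the first $6\tau$ vertices. Take the shortest initial segment with at least $b-|B|+D$ vertices assigned to $B$. Embed it in at most $48$ portions of size at most $\tau/8$. For each portion, find $H$ among the unused vertices, send the active vertices there, and embed greedily in $H$. Finally, embed the children of the active vertices at typical vertices. Now $b\le|B|-D/2$ and $a\le\max\{t_1',|A|+D\}+D$, so (A2) holds.

\emph{Suppose $\tau\le\sqrt k$.} Then $T'=T$ and no edge leaves $W$. So $\delta(G[A])\ge\tau$, and a maximal matching in $G[A]$ has at least $\tau/(20\gamma)>4\tau$ edges. Also, any two vertices of $A$ have at least $k/3$ common typical neighbours in $B$. We have to lower $b$ by $g:=b-|B|\le2\tau$. Let $I$ consist of the first $k^{0.9}$ vertices.

If $I$ contains $k^{0.8}$ leaves of $T$, take the natural assignment that gives $B$ at least half of them. Choose $g$ of these leaves, at distance at least $10$ from each other and from the root. Map each of them, with its parent, to a matching edge.

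Otherwise, all but $O(k^{0.8})$ vertices of $I$ have degree $2$. Take either natural assignment. In $I$, choose $g$ paths $v_1\dots v_5$ of vertices of degree $2$ with $v_1$ assigned to $A$, again at distance at least $10$ from each other and from the root. Map $v_1v_2$ and $v_4v_5$ to matching edges, and reassign $v_3$ to $B$.

In both situations, embed the rest of $I$ and the children of the prescribed vertices greedily, at typical vertices of their parts. A vertex with a prescribed child only needs a common neighbour of two vertices of $A$, so this is possible. Now $b=|B|$, $a\le|A|$, and there are no clashes. So (A2) holds.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:main}

As in~\cite{BPS2}, we use vertices of large degree to join the dense parts that meet their neighbourhoods, and we study the structure that arises if these parts leave no room for $T$.

\begin{proof}[Proof of Theorem~\ref{main}]
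The hypothesis implies $\Delta^C\log k\le k$, so our conventions apply. Take $M$ and $C_0$ from Theorem~\ref{structure}, choose $\eta\ll\theta\ll\eps\ll1/M$, and choose $N$ also larger than $C_0$. Suppose $T$ does not embed in $G$, and consider the sets $Z_i$ from Theorem~\ref{structure}.

Only $O(Dn/k)$ vertices lie in no $Z_i$, or have more than $\eta k$ neighbours outside their own $Z_i$, or lie in a $Z_i$ that is left by more than $\eta k^2$ edges. So one of the sets, say $Z$, is left by at most $\eta k^2$ edges and contains a set $X_0$ of $N^5D$ vertices of degree at least $k$, each with $(1-\eta)k$ neighbours in $Z$.

Add $\lfloor k/|X_0|\rfloor$ extra copies of each vertex of $X_0$ to the second class of $G(Z,Z)$, and apply Lemma~\ref{solid}(a) with $\rho=\eta$. At least $k/4$ extra copies keep degree at least $(1-5\eta)k$ in their solid subgraph. There are boundedly many solid subgraphs. So one of them, say $H$, contains such copies of all vertices of a set $X\subseteq X_0$ with $|X|=h$.

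Let $Y_0$ and $B_0$ be the first and second class of $H$, without the extra copies. Both $e(Y_0,V(G)\setminus B_0)$ and $e(B_0,V(G)\setminus Y_0)$ are at most $2\eta k^2$. Let $Y$ be the set of vertices of $G$ with at least $k/5$ neighbours in $B_0$, and let $B$ be the set of those with at least $k/5$ neighbours in $Y_0$. As $\delta(G)\ge\frac k2$, these sets differ from $Y_0$ and $B_0$ in at most $20\eta k$ vertices. The set $Y$ is mixing, by Lemma~\ref{solid}(b). Moreover,
\begin{enumerate}[(\text{B}1)]
\item each vertex of $Y$ has at least $k/6$ neighbours in $B$, and each vertex outside $Y$ has at most $k/4$;
\item all but $\theta k$ vertices of $Y$ have at most $\theta k$ neighbours outside $B$;
\item each vertex of $X$ has at least $(1-\theta)k$ neighbours in $Y$;
\end{enumerate}
and (B1) and (B2) also hold with $Y$ and $B$ exchanged.

Apply Lemma~\ref{large} to $Y$ without the exceptions from (B2). We get $|Y|\le(1+\eps)k$, and either $t_2\le\eps k$ or all but $\eps k$ vertices of $Y$ have $k/3$ neighbours in $Y$. If $|Y\triangle B|\le\eps k$, then Lemma~\ref{span} applies with $W=Y$ and $2\eps$ in place of $\eps$. So $|Y\triangle B|>\eps k$.

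Put $I=Y\cap B$, $A=Y\setminus B$ and $A^*=B\setminus Y$. By (B2), all but $2\theta k$ vertices of $I$ have at most $2\theta k$ neighbours outside $I$. Hence $e(I,A\cup A^*)=O(M\theta)k^2$. So all but $\eps k/10$ vertices of $A$ have at most $\eps k$ neighbours outside $A^*$, and vice versa. It follows that $|A|,|A^*|\ge(\frac12-\eps)k$, and thus $|I|\le(\frac12+2\eps)k$. Most vertices of $A$ have few neighbours in $Y$, and therefore
\[t_2\le\eps k.\]

Choose $\eps\ll\mu\ll\beta\ll\gamma\ll1/M$, and take a reservoir $\Pi$ for $Y$ of size at most $\eps k$. Call a vertex of $A$, $A^*$ or $I$ \emph{typical} if it is not in $\Pi\cup X$, has $(\frac12-\eps)k$ neighbours in $A^*$, $A$ or $I$, respectively, and, if it lies in $Y$, sees half of $X$. All but $10\eps k$ vertices of $Y\cup B$ are typical.

We root $T$ in $Q$ and embed the root at a typical vertex of $Y$. Consider a ready embedding that maps only a tiny number of vertices of $Q$ outside $Y$. Then
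\begin{equation}\label{visit}
\parbox{0.85\textwidth}{for each set $U\subseteq Y$ of at least $\mu k/2$ unused vertices, we can visit a pair $(A',B')$ of sets of typical vertices with $A'\subseteq U$ and $B'\subseteq U\cup A^*$.}
\end{equation}
Indeed, $U$ contains $\mu k/5$ typical vertices of $A$ or of $I$. A typical vertex of $A$ has $k/3$ unused typical neighbours in $A^*$, as $t_2\le\eps k$. A typical vertex of $I$ misses at most $3\eps k$ vertices of $I$.

\step{Case 1:} $|Y|<k-D$.

Each vertex of $X$ has $D$ neighbours outside $Y$. Fix such neighbours, let $S$ be their union, and no longer count them as typical. By (B2), only $O(k)$ vertices of $G$ have $k/8$ neighbours in $A$. A random choice gives a set $R\subseteq A$ with $|R|\le k/90$ that contains $k/1000$ neighbours of each of them.

Apply~\eqref{visit} to the unused part of $Y\setminus R$ until at most $k/20$ vertices of $T$ are unembedded. Send the active vertices through $X$ to $S$. Then continue greedily, with $Q$ going outside $Y$ and $P$ going outside $B$.

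Throughout, fewer than $k/8$ vertices outside $Y$ are used, and fewer than $k/1000$ vertices of $R$. By (B1), a vertex outside $B$ has $k/4$ neighbours outside $Y$, so one of them is unused. A vertex outside $Y$ has $k/4$ neighbours outside $B$. Either $k/8$ of them lie outside $Y$, or $k/8$ lie in $A$ and so $k/1000$ lie in $R$. Again, one of them is unused. Thus $T$ embeds, a contradiction.

\step{Case 2:} $|Y|\ge k-D$.

Apply Lemma~\ref{solid}(a) with $\rho=10^{-3}$ to the bipartite graph between the typical vertices of $A$ and of $A^*$. We get solid graphs $G(A_i,B_i)$ for $1\le i\le m$, with $A_i\subseteq A$, such that the sets $B_i$ cover all but $k/100$ vertices of $A^*$. If $|I|\ge k/100$, we add one more pair $(A_{m+1},B_{m+1})$, where both sets consist of the typical vertices of $I$. This pair is almost complete, and hence solid.

By the choice of $\gamma$, there are at most $1/\gamma$ pairs and they are all $2\gamma$-solid. By (B1), each $z\in Y\setminus X$ has $\gamma k$ neighbours in some $B_i$. Fix such an $i$ and call it the \emph{type} of $z$.

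For each $i$ in turn, send the active vertices to $A_i$ and apply Lemma~\ref{abs} to the next $\beta k$ vertices. We use the pair $(A_i,B_i)$, the vertices of type $i$ as $Z$, and $\cY=\{N(v)\cap A_i:v\in B_i\cup X\}$. Then embed the children of the active vertices of $P$ in $A_i$, so that the embedding is ready again. Each edge of $T$ has an end in $P$, so for $i=1$ this step uses at least $\beta k/(2\Delta)$ vertices outside $Y$.

Next, apply~\eqref{visit} until fewer than $\mu k/2$ vertices of $Y$ are unused. Embed the children of all active vertices in $X$.

We now use up the types one after another. As long as more than $D$ vertices of type $i$ are unused, we embed the next vertex of $T$ as follows. A vertex of $Q$ goes to $A_i$, and we pay for its image with a vertex of type $i$. A vertex of $P$ goes to $B_i$. For $i\le m$ an unused neighbour is available, since $t_2\le\eps k$. For $i=m+1$ we pay for one.

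When only $D$ vertices of type $i$ are left, we embed the children of those active vertices of $P$ that are not in $X$, in the same way. We then embed the children of all active vertices of $Q$ in $X$. These two steps involve a tiny number of vertices. Now all active vertices are again vertices of $P$ embedded in $X$, and we turn to the next type. In total there are fewer than $\mu k$ exchanges.

If $T$ is never completed, then in the end at most $h+D/\gamma\le2h$ vertices of $Y$ are unused. So the number of used vertices is at least
\[k-D-2h+\frac{\beta k}{2\Delta}>k+1,\]
which is impossible. Hence $T$ embeds in $G$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Trees of larger maximum degree}

Conjecture~\ref{conj} remains open for trees of maximum degree above $k^c$. Our main use of the degree bound is that sending a vertex along a route costs only $\Delta^{O(1)}$ vertices. This fails for trees in which a ball of bounded radius contains a constant fraction of the vertices. For such trees, an exact result may need a stability version of the analysis in~\cite{DPRS}. Our constant $c$ is very small, because it depends on the regularity lemma.

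\subsection{How should the bound depend on $\Delta$?}

Proposition~\ref{sharp} shows that the factor $\log k$ in Theorem~\ref{main} is needed. Some power of $\Delta$ is needed as well. Rozho\v n's example~\cite{Roz} for the sharpness of Conjecture~\ref{conj} uses a tree with $\Delta=\sqrt k$, and its host graph has about $\frac\Delta2\cdot\frac nk$ vertices of degree $k$. We know of no example that beats both of these.

\begin{question}
Is there a constant $C$ such that Theorem~\ref{main} holds with $C(\Delta+\log k)\frac nk$ vertices of degree at least $k$?
\end{question}

\end{document}
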